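\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\ut}{\mathrm{ut}}
\newcommand{\one}{\mathbf{1}}

\title{Optimal Robust Repeated Auctions\\ under Heterogeneous Buyer Behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers a fresh good in each of $T$ rounds to a buyer who may be myopic, may look $k$ rounds ahead, or may be a learner. Suppose she wants an $\alpha$ fraction of Myerson revenue from a myopic buyer. What fraction $\beta$ of the full surplus can the same mechanism extract from all forward-looking buyers? Agrawal, Daskalakis, Mirrokni and Sivan placed the answer between $1-2\alpha$ and $1-\alpha/2$. We show that it is exactly $1-\alpha$, and that the same tradeoff holds between no-regret and no-policy-regret learners. More generally, for every valuation distribution we determine, up to $O(1/T)$, all revenue vectors that a single mechanism can attain against the lookaheads $k=0,\dots,T-1$. In the worst case, the optimal fraction for lookahead $k$ is $\min\{1,2-\alpha-k/T\}$, so there is no tradeoff at all when $k=o(T)$. Asymptotically, the same revenues can be attained while guaranteeing non-negative utility in every round to myopic buyers and to buyers with sufficiently long lookahead.
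\end{abstract}

\section{Introduction}

A seller who meets the same buyer repeatedly can earn much more than she would from a sequence of unrelated auctions. Before the buyer learns his value for tomorrow's good he has no private information about it, so the seller can charge its expected value today. This only works if the buyer cares about tomorrow. A myopic buyer declines every advance sale, and so does a learning algorithm that scores bids by their immediate payoff. To earn anything from such buyers, the seller must offer the good on the spot. But spot sales leave the buyer some utility, and a forward-looking buyer can claim that utility by imitating a myopic one.

Agrawal, Daskalakis, Mirrokni and Sivan~\cite{ADMS18} formalized this conflict. They gave one mechanism that earns a constant fraction of the optimal revenue from each kind of buyer, and proved that some loss is unavoidable. Their upper and lower bounds on the loss differ by a factor of four. The bounds also concern only the worst valuation distribution and the worst lookahead. This leaves the following question.

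\begin{center}
\emph{Exactly which revenues can a single mechanism earn from the different kinds of buyers?}
\end{center}

\paragraph{Our setting and main results.}
We use the model of~\cite{ADMS18}. There are $T$ rounds, and the buyer's values $v_1,\dots,v_T\ge0$ are drawn independently from a known distribution $F$ with mean $0<\mu<\infty$. Let $R=\max_p p\Pr(v\ge p)$ be the Myerson revenue, attained at the price $p^*$. A mechanism may depend on $F$ and $T$. We write $\Rev_k$ for its expected average revenue against a $k$-lookahead buyer, where $k=0$ is the myopic buyer. Section~\ref{sec:framework} has the formal definitions.

\begin{definition}[\cite{ADMS18}]
A mechanism is \textbf{$(\alpha,\beta)$-robust against lookahead attitudes} if, for every $F$, it has $\Rev_0\ge\alpha R-o(1)$ and $\Rev_k\ge\beta\mu-o(1)$ for all $1\le k\le T-1$. It is \textbf{$(\alpha,\beta)$-robust against learning behaviors} if these two bounds hold against all no-regret learners and all no-policy-regret learners, respectively.
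\end{definition}

For $\epsilon\in(0,1)$, the mechanism of~\cite{ADMS18} is $(\frac\epsilon2,1-\epsilon)$-robust against lookahead attitudes and, with other parameters, $(\frac{\epsilon}{1+\epsilon},1-\epsilon)$-robust against learning behaviors. The same paper rules out $\beta>1-\frac\alpha2$ for lookahead attitudes. To our knowledge these are the best previous bounds. We improve both sides until they meet.

\begin{theorem}\label{th:look}
Let $\alpha,\beta\in[0,1]$. A non-payment forceful mechanism that is $(\alpha,\beta)$-robust against lookahead attitudes exists if and only if $\alpha+\beta\le1$.
\end{theorem}

\begin{theorem}\label{th:learn}
For every $\alpha\in(0,1)$, one non-payment forceful mechanism is $(\alpha,1-\alpha)$-robust against both lookahead attitudes and learning behaviors. No non-payment forceful mechanism is $(\alpha,\beta)$-robust against learning behaviors if $\alpha+\beta>1$.
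\end{theorem}

Robustness assigns the same target to all forward-looking buyers. It turns out that only those who foresee a constant fraction of the whole interaction force any loss.

\begin{theorem}\label{th:horizon}
For every $\alpha\in[0,1]$, there is a non-payment forceful mechanism with
\[
\Rev_0\ge\alpha R-\frac{4\mu}T,\qquad
\Rev_k\ge\min\Big\{1,\;2-\alpha-\frac kT\Big\}\,\mu-\frac{6\mu}T\quad\text{for all }1\le k\le T-1.
\]
Subject to $\Rev_0\ge\alpha R-o(1)$, the coefficient of $\mu$ cannot be improved for any limiting value of $k/T$, even over regular distributions with decreasing hazard rate.
\end{theorem}

With $\alpha=1$, this mechanism asymptotically earns the full Myerson revenue from a myopic buyer and the full surplus from every buyer with $1\le k=o(T)$.

These worst-case results come from a characterization that holds for each distribution separately. For a lottery $G$ over prices $P\in[0,\infty]$, let
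\[
\rev(G)=\E[P\,\one(P\le v)],\qquad \ut(G)=\E[(v-P)^+],
\]
where $P=\infty$ means no sale. The least utility that must be left to a buyer in order to earn $x\in[0,R]$ on the spot is
\[
\Phi(x)=\min\{\ut(G):\rev(G)\ge x\}.
\]
A \emph{schedule} is a vector $r\in[0,R]^T$, which we think of as the revenue collected from the myopic buyer in each round. Define
\[
B_0(r)=\frac1T\sum_{t=1}^Tr_t,\qquad
B_k(r)=\mu-\frac1T\sum_{t=1}^{k+1}\Phi(r_t)\quad(1\le k\le T-1).
\]

\begin{theorem}\label{th:exact}
The following hold for every $F$ and every $T\ge2$.
\begin{enumerate}
\item[(a)] For every non-payment forceful mechanism, there is a schedule $r$ such that $\Rev_k\le B_k(r)$ for all $0\le k\le T-1$.
\item[(b)] For every schedule $r$, there is a non-payment forceful mechanism such that $\Rev_k\ge B_k(r)-4\mu/T$ for all $0\le k\le T-1$.
\item[(c)] Fix $\epsilon>0$. If the error in (b) is relaxed to $\epsilon+o(1)$, the mechanism can also earn $B_0(r)-\epsilon-o(1)$ from every no-regret learner and $B_{T-1}(r)-\epsilon-o(1)$ from every no-policy-regret learner.
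\end{enumerate}
\end{theorem}

Since $\Phi$ is convex, the optimal tradeoff between the myopic buyer and the worst forward-looking buyer is the curve $(x,\mu-\Phi(x))$. For example, if $F$ is uniform on $[0,1]$ then $\Phi(R)=1/8$. Full Myerson revenue is then compatible with exactly three quarters of the surplus.

The positive results are proved in Section~\ref{sec:tradeoffs}, and the impossibility results in Appendix~\ref{app:missing}.

\paragraph{Adding ex-post individual rationality.}
The mechanisms above are interim individually rational, but a forward-looking buyer may have negative utility in a given round. For bounded values, Agrawal et al.\ adapt their $(\frac\epsilon2,1-\epsilon)$-robust mechanism so that an infinite-lookahead buyer avoids this with high probability. We obtain the guarantee with certainty, for every $F$, along the whole optimal tradeoff, and already at a constant lookahead.

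\begin{theorem}\label{th:expost}
For every $F$ and $\epsilon>0$ there is a $k_0$ such that, for all sufficiently large $T$ and every schedule $r$, there are non-payment forceful mechanisms of both of the following kinds.
\begin{enumerate}
\item[(a)] $\Rev_k\ge B_k(r)-\epsilon$ for all $k$, and per-round ex-post IR holds for $k=0$ and all $k\ge k_0$.
\item[(b)] $\Rev_k\ge B_k(r)-\epsilon$ for $k=0$ and all $k\ge k_0$, and per-round ex-post IR holds for all $k$.
\end{enumerate}
\end{theorem}

Letting $\epsilon\to0$ slowly in (a) gives an $(\alpha,1-\alpha)$-robust mechanism that is per-round ex-post IR for myopic and infinite-lookahead buyers. Some exception for small $k$ is necessary: for suitable $F$, per-round ex-post IR limits the revenue from a $k$-lookahead buyer to $\log(k\mu)+1$~\cite[Theorem~1.4]{ADMS18}. We do not determine the optimal ex-post IR revenue for a fixed small $k$. Theorem~\ref{th:expost} is proved in Appendix~\ref{app:expost}.

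\section{Our framework}\label{sec:framework}

This section recalls the model of~\cite{ADMS18} and fixes notation.

\subsection{Setup}

In round $t$ the mechanism is in a state $s_t$, which we take to include $t$. The buyer sees $v_t$ and bids $b_t\ge0$. From $s_t$ and $b_t$ the mechanism determines, possibly at random, an allocation $x_t\in\{0,1\}$, a payment $p_t$ and the next state. The buyer's utility in the round is
\[
u_t=u(s_t,v_t,b_t)=\E[v_tx_t-p_t\mid s_t,v_t,b_t],
\]
and the seller's average revenue is $\frac1T\sum_t\E[p_t]$. All rules and policies are assumed measurable.

We record three facts about $\Phi$. First, its minimum is attained. Indeed, since $\mu<\infty$, the function $p\mapsto p\Pr(v\ge p)$ is bounded and upper semicontinuous on $[0,\infty]$ (with value $0$ at $\infty$), the function $p\mapsto\E(v-p)^+$ is continuous there, and the lotteries form a weakly compact set. Second, $\Phi$ is non-decreasing, and it is convex because lotteries can be mixed. Third, the revenue and utility of a posted price add up to at most $\mu$. Offering $p^*$ with probability $x/R$ therefore gives
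\begin{equation}\label{eq:phi}
0\le\Phi(x)\le\frac xR(\mu-R).
\end{equation}

\subsection{Lookahead behaviors}

Let $V_\ell(s)$ be the largest expected utility available over $\ell$ rounds starting in state $s$, before the first of these values is seen. With $s'$ denoting the next state, $V_0=0$ and
\[
U_\ell(s,v,b)=u(s,v,b)+\E[V_\ell(s')\mid s,b],\qquad V_{\ell+1}(s)=\E_v\Big[\sup_bU_\ell(s,v,b)\Big].
\]
A bid maximizing $U_\ell$ is \emph{$\ell$-lookahead optimal}. A \emph{$k$-lookahead buyer} makes a $\min\{k,T-t\}$-lookahead optimal bid in each round $t$. He is \emph{myopic} if $k=0$ and has \emph{infinite lookahead} if $k=T-1$. A \emph{forward-looking buyer} may use a different lookahead $k_t\ge1$ in each round $t<T$.

As in~\cite{ADMS18}, we consider mechanisms in which optimal bids exist. All our bounds hold however the buyer breaks ties.

\subsection{Learning behaviors}

A learner sees his value and a label of the state, \emph{good} or \emph{bad}. An \emph{expert} $\pi$ maps this information to a bid. The learner's \emph{regret} and \emph{policy regret}~\cite{ADT12} against $\pi$ are, respectively,
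\[
\E\sum_{t}\big[u(s_t,v_t,\pi(s_t,v_t))-u_t\big]
\qquad\text{and}\qquad
\E\sum_{t}\big[u(s^\pi_t,v_t,\pi(s^\pi_t,v_t))-u_t\big],
\]
where $s_t^\pi$ is the state that results from following $\pi$ from the start. A \emph{no-regret} (or \emph{no-policy-regret}) \emph{learner} is any policy for which the first (or second) quantity is at most $o(T)$, uniformly over experts. Note that we measure regret in expectation, whereas~\cite{ADMS18} states it along trajectories.

Our guarantees use only two experts. Expert $\pi_0$ bids $0$ in good states and bids the value in bad states. Expert $\pi_1$ always bids $\mu$.\footnote{In~\cite{ADMS18} the experts are discretized to arbitrary accuracy. In our mechanism, any constant bid that covers the largest fee can replace $\pi_1$, and rounding the value in $\pi_0$ changes a round's utility by at most the rounding error. Proposition~\ref{pp:learn} is explicit in the regret, so a fine discretization has an arbitrarily small effect.}

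\subsection{Desirable properties of a mechanism}

A mechanism is \emph{non-payment forceful} if payments are non-negative and a bid of $0$ is never charged. The buyer can then extend any plan by bidding $0$, so
\begin{equation}\label{eq:mono}
0\le V_\ell(s)\le V_{\ell+1}(s)\le(\ell+1)\mu .
\end{equation}
Such a mechanism is automatically \emph{interim individually rational}: every $\ell$-lookahead optimal bid has $U_\ell\ge0$. It is \emph{per-round ex-post IR} for lookahead $k$ if every $k$-lookahead policy has $u_t\ge0$ in every round of every trajectory. (The definition in~\cite{ADMS18} asks this of only one optimal policy.)

\section{Our mechanism}\label{sec:mech}

Like the mechanism of~\cite{ADMS18}, ours has good states, in which the buyer always gets the item, and bad states, in which he faces a spot sale. There are two main differences.

First, a good state is maintained by paying a fee for the next item, and a spot purchase has no effect on the state. The fee can then be almost the entire difference between the next item's expected value and the utility of buying it on the spot.

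Second, in one round the buyer may waive his access to all spot sales after a deadline of his choice, in return for a discount. A buyer with limited lookahead gives up the sales that he cannot see. After the deadline, the fee rises to almost $\mu$.

\begin{definition}[Mechanism $M(r,\eta,n)$]
The parameters are a schedule $r$, a slack $\eta\in(0,1/3)$ and a round $n\in\{1,\dots,T\}$. Let $G_t$ be a lottery attaining $\Phi(r_t)$, and put
\[
y_t^K=\mu-\Phi(r_t)\one(t\le K),\qquad f_t^K=(1-3\eta)\,y_{t+1}^K .
\]
\begin{itemize}
\item \textbf{State.} The state consists of the round $t$, a label (good or bad), a deadline $K$, and a bit recording whether the buyer has renewed in every earlier round. Initially the label is good and $K=T$.
\item \textbf{Good state.} The buyer gets the item. If $t<T$ and $b_t\ge f_t^K$, he \emph{renews} and pays $f_t^K$. Otherwise he pays nothing.
\item \textbf{Bad state.} If $t\le K$, there is a \emph{spot sale}: the seller draws $P\sim G_t$ and sells at price $(1-\eta)P$ if $b_t\ge(1-\eta)P$. If $t>K$, nothing is sold. The buyer cannot renew.
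\item \textbf{Transition.} After a renewal, the next label is good. After any other round, it is good with probability $\eta$, independently of everything else.
\item \textbf{Waiver.} If $n<T$ and the buyer renewed in all of rounds $1,\dots,n-1$, the renewal offer in round $n$ is replaced by a menu. For each $K\in\{n+1,\dots,T\}$, he may renew at the fee $\frac KTf_n^T$ and have his deadline set to $K$. His bid selects the largest fee that it covers, and he does not renew if it covers none. The deadline changes in no other way.
\end{itemize}
\end{definition}

By~\eqref{eq:phi} we have $R\le y_t^K\le\mu$, so all fees lie in $(0,\mu)$. Also, $y_t^K$ is non-increasing in $K$, and
\begin{equation}\label{eq:By}
B_k(r)=\frac1T\sum_{t=1}^Ty_t^{k+1}\qquad(k\ge1).
\end{equation}
The buyer pays only when he gets the item, and never more than his bid, so the mechanism is non-payment forceful.\footnote{To make the payment a deterministic function of the state, bid and allocation, as in~\cite{ADMS18}, charge the conditional expectation of the spot price given a sale.} Optimal bids exist, because a good state has finitely many distinct options, and in a bad state the truthful bid is optimal. The random return to a good state lets a learner recover from experimenting. With $n=T$ and a constant schedule there is no waiver, and the mechanism essentially has two states.

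\section{Revenue tradeoffs}\label{sec:tradeoffs}

We begin with the spot sale. Discounting all prices by a common factor is a standard way to protect revenue against approximately optimal choices; see, e.g.,~\cite{BBHM08}. Let $c_t=\E(v-(1-\eta)P)^+$, with $P\sim G_t$, be the expected utility of truthful bidding in the spot sale of round $t$. Put $c_t^K=c_t\one(t\le K)$.

\begin{lemma}\label{lem:spot}
(a) $\mu-c_t^K\ge(1-\eta)y_t^K$.
(b) Suppose that a bid in the spot sale gives a buyer with value $v$ a utility that is $z$ less than that of truthful bidding. Then $z\ge0$, and his expected payment is at least $(1-\eta)\E_P[P\one(P\le v)]-z/\eta$.
\end{lemma}

\begin{proof}
Part (a) is trivial for $t>K$. For $t\le K$, take expectations in $(v-(1-\eta)P)^+\le(1-\eta)(v-P)^++\eta v$.

For (b), it suffices to consider a fixed $P$ and then average. Truthful bidding is optimal against a posted price, so the loss is non-negative. The payment bound is immediate unless $P\le v$ and the bid is rejected. In that case the loss is $v-(1-\eta)P\ge\eta P$, so the claimed lower bound is at most $0$.
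\end{proof}

\subsection{Revenue against diverse lookahead attitudes}

\begin{proposition}\label{pp:look}
The mechanism $M(r,\eta,n)$ has average revenue at least
\begin{enumerate}
\item[(a)] $(1-\eta)^2B_0(r)-\mu/T$ against a myopic buyer;
\item[(b)] $(1-3\eta)B_{T-1}(r)-2\mu/T$ against any forward-looking buyer;
\item[(c)] $(1-3\eta)B_k(r)-(n+2)\mu/T$ against a $k$-lookahead buyer, for every $1\le k\le T-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Fees are positive, so a myopic buyer never renews. In each round $t\ge2$ he therefore faces the spot sale with probability $1-\eta$, independently of $v_t$. By Lemma~\ref{lem:spot}(b) with $z=0$, he then pays at least $(1-\eta)r_t$ in expectation. Sum over $t\ge2$ and use $r_1\le\mu$.

(b), (c) By Lemma~\ref{lem:renew} below, a forward-looking buyer renews in every round $t<T$. Let $K$ be his final deadline. In each round $t<T$ other than $n$ he pays $f_t^K$; for $t<n$ this holds because $K\ge n$ gives $f_t^K=f_t^T$. His total payment is thus at least
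\[
(1-3\eta)\sum_{t=1}^Ty_t^K-2\mu .
\]
Since $K\le T$, part (b) follows from~\eqref{eq:By}. For a $k$-lookahead buyer we have $K\le n+k+1$, by Lemma~\ref{lem:renew} if $n<T$ and trivially if $n=T$. Hence $\sum_ty_t^K\ge\sum_ty_t^{k+1}-n\mu$, which gives (c).
\end{proof}

The next lemma contains the incentive argument.

\begin{lemma}\label{lem:renew}
In a good state of round $t<T$, every $\ell$-lookahead optimal bid with $1\le\ell\le T-t$ renews. If the waiver menu is offered, the bid selects a deadline of at most $n+\ell+1$.
\end{lemma}

\begin{proof}
Let $K$ be the current deadline. Let $s^+$ be the state that follows a renewal with the deadline unchanged. Let $s^g$ and $s^b$ be the good and bad states that can follow a non-renewal.

The states $s^+$ and $s^g$ differ at most in that $s^+$ retains access to the waiver menu. This menu includes the ordinary renewal, so $V_\ell(s^+)\ge V_\ell(s^g)$. Next, bidding $0$ in $s^g$ yields expected utility $\mu$, and leads to the same distribution of next states as any bid in $s^b$. By Lemma~\ref{lem:spot}(a),
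\[
V_\ell(s^g)-V_\ell(s^b)\ge\mu-c_{t+1}^K\ge(1-\eta)y_{t+1}^K .
\]
The buyer gets the current item in either case, so the advantage of renewing is
\[
V_\ell(s^+)-\eta V_\ell(s^g)-(1-\eta)V_\ell(s^b)-f_t^K\ge\big[(1-\eta)^2-(1-3\eta)\big]y_{t+1}^K>0 .
\]

For the second claim, all deadlines of at least $n+\ell+1$ give identical rules in rounds $n+1,\dots,n+\ell$, and hence the same value of $V_\ell$. The fee in the menu is strictly increasing in the deadline, so only the smallest of these deadlines can be optimal.
\end{proof}

Theorem~\ref{th:exact}(b) follows from Proposition~\ref{pp:look}(a) and (c) with $n=1$ and $\eta=1/(4T)$.

For the mechanism of Theorem~\ref{th:horizon}, postpone the spot sales as far as possible. That is, let $r_t=R$ in the last $\lceil\alpha T\rceil$ rounds and $r_t=0$ before. Then $B_0(r)\ge\alpha R$, and~\eqref{eq:phi} gives
\[
\sum_{t=1}^{k+1}\Phi(r_t)\le\mu\big(k+1-T+\lceil\alpha T\rceil\big)^+\le\mu\big(k-(1-\alpha)T\big)^++2\mu .
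\]
Theorem~\ref{th:exact}(b) now yields the stated bounds. Since $k<T$, this mechanism is $(\alpha,1-\alpha)$-robust, which proves the positive part of Theorem~\ref{th:look}.

\subsection{Revenue against buyer learning behaviors}

\begin{proposition}\label{pp:learn}
Let $n\ge2$ and $D\ge0$, and put $f=(1-3\eta)R$. The mechanism $M(r,\eta,n)$ has average revenue at least
\begin{enumerate}
\item[(a)] $\displaystyle(1-\eta)^2B_0(r)-\frac{2\mu}T-\frac D{\eta T}-\frac{2\mu D}{(n-1)f}$ if the buyer's regret against $\pi_0$ is at most $D$;
\item[(b)] $\displaystyle(1-3\eta)B_{T-1}(r)-\frac{2\mu}T-\frac{D+\mu}{\eta T}$ if his policy regret against $\pi_1$ is at most $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A_t$ be the event that the buyer renews in round $t$.

\medskip\noindent(a) \textbf{No-regret learners.}
Expert $\pi_0$ maximizes the current utility in every state. The regret $z_t$ incurred in round $t$ is therefore non-negative, and $\sum_t\E z_t\le D$. A renewal in a round $t\ne n$ has $z_t\ge f$. Writing $A=A_1\cap\dots\cap A_{n-1}$, we obtain
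\[
\sum_t\Pr(A_t)\le1+\frac Df,\qquad\Pr(A)\le\frac D{(n-1)f}.
\]
The deadline remains $T$ unless $A$ occurs. So round $t\ge2$ is a spot sale with probability at least $1-\eta-\Pr(A_{t-1})-\Pr(A)$, and this event is independent of $v_t$. By Lemma~\ref{lem:spot}(b), the expected total revenue is at least
\begin{align*}
&\sum_{t=2}^T(1-\eta)r_t\big(1-\eta-\Pr(A_{t-1})-\Pr(A)\big)-\frac D\eta\\
&\qquad\ge(1-\eta)^2TB_0(r)-2\mu-\frac{\mu D}f-\frac{T\mu D}{(n-1)f}-\frac D\eta .
\end{align*}
Divide by $T$ and use $T\ge n-1$.

\medskip\noindent(b) \textbf{No-policy-regret learners.}
Expert $\pi_1$ always renews and keeps the deadline $T$. Its expected total utility is $\mu+\sum_{t<T}(\mu-f_t^T)$.

For the learner, let $X_t$ be the utility in round $t+1$ before any renewal fee, minus the renewal fee paid in round $t$. His expected total utility is $\mu+\sum_{t<T}\E X_t$. Condition on the history up to and including the bid in round $t$. If he renews, the expectation of $X_t$ is at most $\mu-f_t^T$, except that for $t=n$ it may be larger by at most $\mu$. If he does not renew and his deadline is $K$, Lemma~\ref{lem:spot}(a) bounds it by
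\[
\eta\mu+(1-\eta)c_{t+1}^K\le\mu-(1-\eta)^2y_{t+1}^T\le\mu-f_t^T-\eta\,y_{t+1}^T .
\]
Comparing with $\pi_1$ gives $\eta\sum_{t<T}y_{t+1}^T(1-\Pr(A_t))\le D+\mu$. The expected total of the fees is therefore at least
\[
\sum_{t<T}f_t^T\Pr(A_t)-\mu\ge(1-3\eta)\sum_{t=1}^Ty_t^T-2\mu-\frac{D+\mu}\eta,
\]
and~\eqref{eq:By} completes the proof.
\end{proof}

For Theorem~\ref{th:exact}(c), take $\eta=\min\{1/4,\epsilon/(4\mu)\}$ and $n=\max\{2,\lceil\eta T\rceil\}$. When $D=o(T)$, every loss in Propositions~\ref{pp:look} and~\ref{pp:learn} is at most $4\eta\mu+o(1)$.

For the positive part of Theorem~\ref{th:learn}, take $n=T$ and the constant schedule $r_t=\rho R$, where $\rho=\alpha/(1-\eta)^2$. Then $(1-\eta)^2B_0(r)=\alpha R$, and by~\eqref{eq:phi},
\[
(1-3\eta)B_{T-1}(r)\ge(1-3\eta)\big(\mu-\rho(\mu-R)\big).
\]
As $\eta\to0$, the right side tends to $(1-\alpha)\mu+\alpha R$, and $\rho$ tends to $\alpha<1$. We can thus fix $\eta>0$, independently of $T$, so that $\rho\le1$ and the right side is at least $(1-\alpha)\mu$. Proposition~\ref{pp:look}(a), (b) and Proposition~\ref{pp:learn} give the four required guarantees.

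\section{Other related work}

\noindent\textbf{Robustness to buyer behavior.}
The model, the good and bad states, and the idea of proving impossibility by letting an infinite-lookahead buyer imitate a myopic one on a Pareto distribution are all due to~\cite{ADMS18}. Their impossibility proof takes Pareto index $a>2$, and the bound $\alpha+\beta\le1$ for lookahead attitudes comes from extending it to all $a>1$. To treat every lookahead, we also need Lemma~\ref{lem:replan}. Agrawal, Balkanski, Mirrokni and Sivan~\cite{ABMS21} obtain constant-factor robustness with several buyers, a setting that we do not address.

\smallskip\noindent\textbf{Optimal dynamic mechanisms.}
Ex-post IR mechanisms for a fully forward-looking buyer are studied in~\cite{PPPR16,ADH16,MPTZ16,BMP18}. Ashlagi, Daskalakis and Haghpanah~\cite{ADH16} reduce that problem to static tradeoffs between surplus and utility, which are similar in spirit to $\Phi$. Balseiro, Mirrokni and Paes Leme~\cite{BMP18} show that nearly the full surplus can be extracted. In Appendix~\ref{app:expost} we borrow the idea of repaying today's payment with future allocation probability from~\cite{PPPR16}, and the use of a balance from the bank account mechanisms of~\cite{MPTZ16}.

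\smallskip\noindent\textbf{Selling to learners.}
Braverman, Mao, Schneider and Weinberg~\cite{BMSW18} and Deng, Schneider and Sivan~\cite{DSS19} extract nearly the full surplus from mean-based learners. Our guarantees apply to every no-regret learner, including a myopic buyer, so the relevant benchmark is $R$.

\smallskip\noindent\textbf{Screening boundedly rational buyers.}
Eliaz and Spiegler~\cite{ES06} use menus of contracts to separate consumers by how well they anticipate their own future behavior. Our waiver applies this general idea to the length of the planning horizon.

\appendix

\section{Mechanism for per-round ex-post IR}\label{app:expost}

To prove Theorem~\ref{th:expost}, we replace the renewal fee by deposits into an account. A small side lottery reveals the buyer's value approximately, which lets us keep each deposit below the value he receives in that round. Deposits are repaid in full through future allocation probability. A small bonus makes depositing strictly better than not depositing.

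Scale values so that $\mu=1$. Let $\eta=\min\{\epsilon/5,R/4\}$ and $\phi_t=\Phi(r_t)$. By~\eqref{eq:phi} and Lemma~\ref{lem:spot}(a),
\begin{equation}\label{eq:room}
c_t\le\phi_t+\eta\le1-3\eta .
\end{equation}
Put $h=\eta/8$. Choose an integer $m$ such that $H=mh\ge1$ and $\E\min\{v,H\}\ge1-\eta/8$. Choose $n\ge2$ such that $\Pr(v=0)^{n-1}\le\eta$. Let
\[
W=1+H^2/\eta^2,\qquad L=\lceil W/\eta\rceil,\qquad k_0=\lceil2L/\eta\rceil,\qquad\gamma=\frac{\eta h}{2mT},
\]
and assume $T\ge n+k_0$. Of these constants only $\gamma$ depends on $T$. Below, $O(\cdot)$ hides constants that depend only on $F$ and $\epsilon$.

\begin{definition}[Mechanism $M_{\rm IR}$]\leavevmode
\begin{itemize}
\item \textbf{Trial.} In each round $t<n$, the buyer either \emph{stays} and gets the item with probability $1-\gamma$, or \emph{leaves} and gets it surely. Both options are free. Once he has left, he faces the spot sale of Section~\ref{sec:mech} in every remaining round.
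\item \textbf{Choice of contract.} If he has not left, he gets the item of round $n$ for free. He then chooses either the subscription or an account with a deadline $K\in\{n+1,\dots,T\}$.
\item \textbf{Subscription.} The items of rounds $n+1,\dots,n+L$ are free. In each round $t$ with $n+L\le t<T$, he may pay $1-\eta/2$ for the next item. Once he declines, nothing more is offered.
\item \textbf{Account.} The state holds a balance $w_t\in[0,W]$ and a bonus $\lambda_t$, starting from $w_{n+1}=0$ and $\lambda_{n+1}=\gamma(T-K)$. Define the gift $g_t$, the withdrawal limit $q_t$ and the withdrawal $e_t$ by
\[
g_t=\eta+\phi_t\one(t\le K),\qquad q_t=1-2\eta-g_t,\qquad e_t=\min\{w_t,q_t\},
\]
and let $\theta_t=g_t+e_t$. The buyer chooses a report $i\in\{0,\dots,m\}$ and a bit $\chi\in\{0,1\}$. With $\hat v_t=(i-1)^+h$, his deposit is
\[
d_t=\chi\min\{\theta_t\hat v_t,\;W-w_t+e_t\}.
\]
He gets the item with probability $\theta_t+\lambda_t+\eta i/m$, and pays $d_t+\frac\eta m\sum_{j=1}^ijh$ in expectation. Then $w_{t+1}=w_t-e_t+d_t$ and $\lambda_{t+1}=\chi\gamma2^{-t}$.
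\end{itemize}
\end{definition}

By~\eqref{eq:room}, $q_t\ge\eta$. Moreover $\eta\le\theta_t\le1-2\eta$ and $\lambda_t\le\gamma T\le\eta$, so the allocation probabilities are valid. Outside the spot sales, each state has finitely many options, at least one of them free. We label the options by distinct bids, and assign a free option to $0$ and to every unused bid. Payments are collected only on allocation, scaled to have the stated expectation. The mechanism is thus non-payment forceful and has optimal bids.

In an account, the utility in round $t$ is
\[
u_t=(\theta_t+\lambda_t)v_t+\sigma(v_t,i)-d_t,\qquad\text{where}\quad\sigma(v,i)=\frac\eta m\sum_{j=1}^i(v-jh).
\]
Let $\bar\sigma=\E\max_i\sigma(v,i)$, and note that $0\le\bar\sigma\le\eta$.

\begin{lemma}\label{lem:value}
Let $s$ be an account state in round $t+1$ with balance $w$ and bonus $\lambda$. Let $1\le\ell\le T-t$ and $Q=\sum_{j=t+1}^{t+\ell}q_j$. Then
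\[
V_\ell(s)=\lambda+\sum_{j=t+1}^{t+\ell}(g_j+\bar\sigma)+\min\{w,Q\}+\delta\qquad\text{for some }0\le\delta<\gamma2^{-t}.
\]
\end{lemma}

\begin{proof}
Always maximizing $\sigma$ and choosing $\chi=0$ attains this value with $\delta=0$. Now consider any policy. The quantities $\theta_j$ and $\lambda_j$ are fixed before $v_j$ is drawn, so $\E u_j\le g_j+\bar\sigma+\E[e_j-d_j+\lambda_j]$. The sum of $e_j-d_j$ over the $\ell$ rounds is at most $w$, because the balance stays non-negative. It is also at most $Q$. The bonuses after the first add up to at most $\sum_{j=t+1}^{t+\ell-1}\gamma2^{-j}<\gamma2^{-t}$.
\end{proof}

\begin{lemma}\label{lem:report}
In an account, every $\ell$-lookahead optimal choice, for any $\ell\ge0$, has $u_t\ge0$ and $\hat v_t\ge\min\{v_t,H\}-3h$. If $\ell\ge L$, it also has $\chi=1$.
\end{lemma}

\begin{proof}
Suppose $\ell\ge1$. By Lemma~\ref{lem:value}, up to a term independent of $(i,\chi)$, the lookahead utility is
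\[
\sigma(v_t,i)+\big[\min\{w_t-e_t+d_t,Q\}-d_t\big]+\chi\gamma2^{-t}+\delta(i,\chi),\qquad0\le\delta(i,\chi)<\gamma2^{-t}.
\]
If $\ell\ge L$ then $Q\ge\ell\eta\ge W$, so the bracket is constant, and $(i,1)$ is strictly better than $(i,0)$. For any $\ell\ge1$, the bracket is largest at $d_t=0$, and the sum of the last two terms lies in $[0,\gamma)$. Compare an optimal $(i,\chi)$ with the choice that maximizes $\sigma$ and has $\chi=0$. This gives
\begin{equation}\label{eq:near}
\sigma(v_t,i)>\max_j\sigma(v_t,j)-\gamma .
\end{equation}
For $\ell=0$ the buyer maximizes $\sigma(v_t,i)-d_t$, so~\eqref{eq:near} holds as well.

Recall that $\gamma\le\eta h/(2m)$. If $i=0$, nothing is paid and $u_t\ge0$. If $i\ge1$, comparing with $j=i-1$ in~\eqref{eq:near} gives $v_t>(i-\frac12)h$. Hence $\theta_tv_t-d_t\ge\theta_t(v_t-\hat v_t)\ge\eta h/2$. Comparing with $j=0$ gives $\sigma(v_t,i)>-\eta h/2$. So again $u_t\ge0$.

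If $i<m$, comparing with $j=i+1$ gives $v_t<(i+\frac32)h$, so $\hat v_t\ge v_t-3h$. If $i=m$, then $\hat v_t=H-h$.
\end{proof}

\begin{lemma}\label{lem:drift}
A $k$-lookahead buyer with $k\ge L$ who holds an account with deadline $K$ pays at least $(1-4\eta)T-\sum_{t\le K}\phi_t-O(1)$ in expectation.
\end{lemma}

\begin{proof}
Let $I=\{n+1,\dots,T-L\}$, $Y_t=W-w_t$ and $\xi_t=\theta_t\hat v_t-e_t$. For $t\in I$, Lemma~\ref{lem:report} gives $\chi=1$, so $Y_{t+1}=(Y_t-\xi_t)^+$. It also gives $\E[\hat v_t\mid s_t]\ge1-\eta/2$, and therefore $\E[\xi_t\mid s_t]\ge g_t-\eta/2\ge\eta/2$. Since $|\xi_t|\le H$,
\[
\E Y_{t+1}^2\le\E Y_t^2-\eta\,\E Y_t+H^2 .
\]
Summing yields $\sum_{t\in I}\E Y_t\le(W^2+TH^2)/\eta$. If $w_t<1$ then $Y_t>H^2/\eta^2$, so Markov's inequality gives
\[
\sum_{t\in I}\Pr(w_t<1)\le\eta T+O(1).
\]
Whenever $w_t\ge1$, the withdrawal is $e_t=q_t=1-3\eta-\phi_t\one(t\le K)$. The expected total withdrawal is thus at least the claimed amount. The balance starts at $0$ and stays non-negative, so the total deposit is at least the total withdrawal.
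\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:expost}]
\emph{Myopic buyers.} A myopic buyer always has $u_t\ge0$, since he can bid $0$. In the trial he strictly prefers to leave whenever $v_t>0$, so he leaves with probability at least $1-\eta$. By Lemma~\ref{lem:spot}(b), $\Rev_0\ge(1-\eta)^2B_0(r)-n/T$.

\emph{The trial.} Now let $k\ge1$, and consider a trial round $t$ with lookahead $\ell\ge1$. Leaving has lookahead utility $v_t+\sum_{j=t+1}^{t+\ell}c_j$. Staying has lookahead utility at least $(1-\gamma)v_t+1+\sum_{j=t+2}^{t+\ell}c_j$. Indeed, if $t+1<n$ the buyer can plan to leave in the next round. If $t+1=n$ he can plan to take the account with $K=T$, whose gifts satisfy $g_j\ge c_j$. By~\eqref{eq:room}, he therefore stays whenever $\gamma v_t<3\eta$. By Markov's inequality, he fails to reach the choice of contract with probability at most $n\gamma/(3\eta)\le n/T$.

\emph{The choice of contract.} Let $\ell=\min\{k,T-n\}$. By Lemma~\ref{lem:value}, the account with deadline $K$ is worth
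\[
\gamma(T-K)+\sum_{j=n+1}^{n+\ell}\big(\eta+\phi_j\one(j\le K)+\bar\sigma\big)+\delta_K,\qquad0\le\delta_K<\gamma .
\]
Every deadline $K>n+\ell$ is thus strictly worse than $K=n+\ell$. By~\eqref{eq:room}, every account is worth at least $\ell\eta$ and at most $\eta+\ell(1-2\eta)<\ell$. The subscription is worth $\min\{\ell,L\}+(\ell-L)^+\eta/2$. It follows that the buyer chooses the subscription if $k\le L$, and an account if $k\ge k_0$. In between he may choose either.

\emph{Revenue.} A subscriber accepts every offer, since accepting gains at least $\eta/2$ and declining gains nothing. He pays $(1-\eta/2)T-O(1)$. An account holder has $k>L$ and $K\le n+k$, so by Lemma~\ref{lem:drift} he pays at least $TB_k(r)-4\eta T-O(1)$ in expectation. Including the chance of leaving the trial, we obtain $\Rev_k\ge B_k(r)-4\eta-O(1/T)$, uniformly in $k$ and $r$. Since $5\eta\le\epsilon$, the revenue bounds hold for large $T$.

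\emph{Individual rationality.} The trial and the choice of contract are free. In a spot sale the bid does not affect the future, so an optimal bid has $u_t\ge0$. Accounts are covered by Lemma~\ref{lem:report}. A buyer with $k\ge k_0$ never subscribes, which proves (a).

For (b), remove the subscription. Then $u_t\ge0$ for every lookahead, and the revenue analysis for $k=0$ and $k\ge k_0$ is unchanged.
\end{proof}

\section{Missing proofs}\label{app:missing}

It remains to prove the impossibility results. The first lemma is the standard reduction of a one-round mechanism to a lottery over prices~\cite{M81}. We include the proof in order to cover atoms and arbitrary tie-breaking.

\begin{lemma}\label{lem:static}
Suppose that a buyer with value $v\sim F$ chooses optimally from a menu of pairs $(x,p)$, where $x\in[0,1]$ is an allocation probability, $p\ge0$ is a payment, and some entry has $p=0$. If his expected payment is $z$, then $z\in[0,R]$ and his expected utility is at least $\Phi(z)$.
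\end{lemma}

\begin{proof}
The function $\psi(v)=\sup_{(x,p)}(vx-p)$ is convex, non-decreasing and $1$-Lipschitz, with $\psi(0)=0$. Its right derivative $G$ is therefore the distribution function of a price $P\in[0,\infty]$, and $\psi(v)=\int_0^vG=\E_P(v-P)^+$. If $(x,p)$ is optimal at $v$, then $\psi(v')\ge\psi(v)+(v'-v)x$ for all $v'>v$, so $x\le G(v)$. Hence
\[
p=vx-\psi(v)\le vG(v)-\psi(v)=\E_P[P\one(P\le v)].
\]
Averaging over $v$ gives $z\le\rev(G)\le R$. The expected utility is $\ut(G)\ge\Phi(z)$.
\end{proof}

A $k$-lookahead buyer makes a new plan in every round, and need not carry out any of them. The next lemma shows that he still receives at least what his first plan promised.

\begin{lemma}\label{lem:replan}
In a non-payment forceful mechanism, a $k$-lookahead buyer with $k\le T-1$ has expected total utility at least $V_{k+1}(s_1)$.
\end{lemma}

\begin{proof}
Let $\ell_t=\min\{k,T-t\}$ and $Z_t=\E V_{\ell_t+1}(s_t)$ for $t\le T$, and let $Z_{T+1}=0$. Since the bid in round $t$ is optimal, $Z_t=\E u_t+\E V_{\ell_t}(s_{t+1})$. For $t<T$ we have $\ell_t\le\ell_{t+1}+1$, so the last term is at most $Z_{t+1}$ by~\eqref{eq:mono}. For $t=T$ it is $0$. Thus $\E u_t\ge Z_t-Z_{t+1}$, and the sum telescopes to $Z_1=V_{k+1}(s_1)$.
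\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exact}(a)]
Let $r_t$ be the expected payment of the myopic buyer in round $t$, so that $\Rev_0=B_0(r)$. Apply Lemma~\ref{lem:static} conditionally on the history before round $t$, and then Jensen's inequality. This shows that $r_t\in[0,R]$, and that his expected utility in round $t$ is at least $\Phi(r_t)$. Imitating him for $k+1$ rounds is a feasible plan, so $V_{k+1}(s_1)\ge\sum_{t=1}^{k+1}\Phi(r_t)$. By Lemma~\ref{lem:replan}, a $k$-lookahead buyer obtains at least this much utility. Expected total revenue and utility add up to at most $T\mu$, so $\Rev_k\le B_k(r)$.
\end{proof}

\begin{proof}[Proof of the impossibility claims in Theorems~\ref{th:look} and~\ref{th:horizon}]
Let $F$ be the Pareto distribution with $\Pr(v\ge p)=p^{-a}$ for $p\ge1$, where $a>1$. It is regular and has decreasing hazard rate, with $R=1$ and $\mu=a/(a-1)$. A price $p\ge1$ has revenue $p^{1-a}$ and utility $p^{1-a}/(a-1)$. A price $p<1$ has revenue below $1$ and utility above $1/(a-1)$. Consequently,
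\begin{equation}\label{eq:pareto}
\Phi(x)\ge\frac x{a-1}=\frac{x\mu}a .
\end{equation}
Suppose that $\Rev_0\ge\alpha-o(1)$ and $k/T\to\kappa$, with $k\ge1$. Let $r$ be the schedule given by Theorem~\ref{th:exact}(a). Since each $r_t\le1$, we have $\sum_{t\le k+1}r_t\ge(\alpha+\kappa-1)^+T-o(T)$. Therefore
\[
\Rev_k\le\Big(1-\frac{(\alpha+\kappa-1)^+}a\Big)\mu+o(1).
\]
As $a\downarrow1$, the coefficient tends to $\min\{1,2-\alpha-\kappa\}$, so any larger coefficient fails for some fixed $a>1$. This completes Theorem~\ref{th:horizon}. The case $k=T-1$ gives $\beta\le1-\alpha$, which completes Theorem~\ref{th:look}.
\end{proof}

\begin{proof}[Proof of the impossibility claim in Theorem~\ref{th:learn}]
Fix a non-payment forceful mechanism. We construct two policies that use only a learner's observations.

The first maximizes the current expected utility given everything observed so far. Its regret against each expert is at most $0$. Let $x$ be its average revenue. Conditionally on the observations that precede $v_t$, it chooses optimally from a menu as in Lemma~\ref{lem:static}. By Jensen's inequality, its expected total utility is at least $T\Phi(x)$.

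The second policy has expected total utility within $\mu$ of the supremum over all policies with these observations. Its policy regret is at most $\mu$, and its expected total utility is at least $T\Phi(x)-\mu$. Its average revenue is therefore at most $\mu-\Phi(x)+\mu/T$.

For the Pareto distribution, $(\alpha,\beta)$-robustness requires $x\ge\alpha-o(1)$, and then~\eqref{eq:pareto} gives $\beta\le1-\alpha/a$. Letting $a\downarrow1$ yields $\alpha+\beta\le1$.
\end{proof}

\end{document}
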